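\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\Pin}{P^{\mathrm{in}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Time-Domain Dispersive Effective Model\\ for Bubbly Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee and Sini described the acoustic wave scattered by about $\delta^{-1}$ resonant bubbles of size $\delta$, placed non-periodically, by a dispersive wave equation, with a pointwise error $\mathcal O(\delta^{1/3})$. We give a short and direct proof of this theorem, with the following features.
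\begin{enumerate}
\item We insert one explicit approximate solution into the transmission problem and bound its residual one bubble at a time. The point-interaction approximation, the system of delay equations and the lattice sums are not needed.
\item The smallness conditions on the interaction between the bubbles are removed. The proof also determines the Minnaert coefficient in terms of the capacity of a bubble. We show that the formula printed in the original statement has to be corrected accordingly.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Acoustic Model and the Bubbles}

Consider a liquid with mass density $\rho_c$, bulk modulus $k_c$ and sound speed $c_0=\sqrt{k_c/\rho_c}$. It contains the bubbles $D_i=z_i+\delta B_i$, $i=1,\dots,M$, whose union is $D$. In $D_i$, the density and the bulk modulus are $\rho=\overline\rho_i\delta^2$ and $k=\overline k_i\delta^2$, where $\overline\rho_i$ and $\overline k_i$ lie between two fixed positive constants. We set
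\[
a:=\frac{\rho_c}{\rho},\qquad m:=\frac{\rho_c}{k},\qquad
\cL:=m\,\partial_t^2-\dv(a\nabla\,\cdot\,),\qquad \Box:=c_0^{-2}\partial_t^2-\Delta ,
\]
so that $\cL=\Box$ outside the bubbles. We fix $T<\infty$. All functions of time are \emph{causal}, i.e.\ they vanish for $t<0$, and this encodes the zero initial conditions. The incident wave is
\[
\uin(x,t)=\frac{\lambda(t-c_0^{-1}|x-x_0|)}{|x-x_0|},\qquad \Box\uin=4\pi\lambda(t)\delta_{x_0}.
\]
The total field $u=\uin+u^s$ solves
\begin{equation}\label{micro}
\cL u=\Box\uin\quad\text{in }\R^3\times(-\infty,T).
\end{equation}
This equation is taken in the weak sense, so it includes the continuity of $u$ and of $\rho^{-1}\partial_\nu u$ across $\partial D$.

The shapes $B_i$ are $C^2$ domains with $0\in B_i\Subset B(0,R)$, and they are uniformly regular (uniformly Lipschitz is enough). For such a family, the Poincar\'e--Wirtinger constants \cite{BC} and the norms of the extension operators $H^1(B_i)\to H^1(\R^3)$ \cite{Ch} are uniformly bounded. A cut-off and a dilation then give the following property. If $v\in H^1(D_i)$ has mean value $\overline v$, then $v-\overline v$ has an extension $\widetilde v$ with
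\begin{equation}\label{ext}
\widetilde v\in H^1_0\big(B(z_i,2R\delta)\big),\qquad \|\nabla\widetilde v\|_{L^2}\le C\|\nabla v\|_{L^2(D_i)} .
\end{equation}

As in \cite{MS}, all the bubbles have the same scattering coefficient $b$ and the same Minnaert coefficient $\hbar$:
\begin{equation}\label{coef}
b=\frac{\rho_c|B_i|}{\overline k_i},\qquad \hbar=\frac{b}{\Capa(B_i)},\qquad i=1,\dots,M.
\end{equation}
Here $\Capa$ is the Newtonian capacity, equal to $4\pi$ for the unit ball. The regime is the critical one: for a fixed $\gamma\in(0,1]$,
\begin{equation}\label{sep}
h:=\delta^{1/3},\qquad |z_i-z_j|\ge\gamma h\quad (i\ne j).
\end{equation}

For a Banach space $X$, we write $C^j(X)$ for the causal $C^j$ maps $(-\infty,T]\to X$, with the supremum norm on the derivatives of order at most $j$. For an integer $r\ge0$ and $\sigma>0$, the space $H^r_{0,\sigma}(0,T;X)$ consists of the causal maps $f$ with $e^{-\sigma t}\partial_t^jf\in L^2(-\infty,T;X)$ for $j\le r$. Constants $C$ do not depend on $\delta$, on $i$, or on the positions of the bubbles.

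\subsection{The Effective Model and the Main Result}

We denote by $[\,\cdot\,]$ the integer part.

\begin{assumption}\label{as}
Let $\Omega$ be a bounded domain. Tile $\R^3$ by half-open cubes of volume $\delta$, and suppose that those meeting $\partial\Omega$ have total volume $\mathcal O(h)$. Let $K\ge0$ belong to $C^1(\R^3)$, with $\nabla K\ne0$ at the points of $\overline\Omega$ where $[K]$ is discontinuous. Each cube inside $\Omega$ contains exactly $[K(\xi)+1]$ of the centres $z_i$, for some point $\xi$ of that cube. Any other centre lies in a cube meeting $\partial\Omega$.
\end{assumption}

Constant functions $K$ are allowed, and the positions inside a cube are restricted only by \eqref{sep}. Put $n:=\chi_\Omega[K+1]$. The effective model, for $\W=\uin+\W^s$, is
\begin{equation}\label{pde}
\Box\big(\hbar\chi_\Omega\partial_t^2\W+\W\big)+b\,n\,\partial_t^2\W=\Box\uin,\qquad \partial_t^j\W(\cdot,0)=0\quad(j=0,\dots,3).
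\end{equation}
Its integro-differential form, for $P=\Pin+P^s$, is
\begin{equation}\label{ide}
\Big(\Box+\frac b\hbar\,n\Big)P-b\,\hbar^{-3/2}\,n\int_0^t\sin\big(\hbar^{-1/2}(t-\tau)\big)P(\cdot,\tau)\,d\tau=\Box\Pin .
\end{equation}

\begin{theorem}\label{main}
Let \eqref{coef}, \eqref{sep} and Assumption \ref{as} hold. Let $x_0\notin\overline\Omega$ and let $\lambda\in C^6(\R)$ be causal.
\begin{enumerate}
\item[(a)] The model \eqref{pde} is equivalent to \eqref{ide} with $\Pin=\uin$ and $P=\hbar\chi_\Omega\partial_t^2\W+\W$.
\item[(b)] For every $\Pin\in H^r_{0,\sigma}(0,T;L^2(\R^3))$, equation \eqref{ide} has a unique solution with $P^s\in H^r_{0,\sigma}(0,T;H^1(\R^3))$.
\item[(c)] For every $\eta>0$ there is $C_\eta$ such that, for all small $\delta$,
\[
|u^s(x,t)-\W^s(x,t)|\le C_\eta\,\delta^{1/3}\qquad\text{whenever }\dist(x,\Omega)\ge\eta\text{ and }0<t<T.
\]
\end{enumerate}
\end{theorem}

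Models of this type go back to Caflisch, Miksis, Papanicolaou and Ting \cite{CMPT}; see \cite{AZ} for a time-harmonic justification. The result above is Theorem 1.1 of Mukherjee and Sini \cite{MS}, read as explained below. Their proof starts from the point-interaction approximation of \cite{MS2}. It then matches a system of $M$ delay equations with a Lippmann--Schwinger equation, treating $K\equiv0$, constant $K$ and variable $K$ in turn. The recent work \cite{AS} takes the model as given, and proves its well-posedness for $K\equiv0$ by semigroup theory.

Our argument belongs instead to homogenization theory. Truncated capacitary potentials as correctors are due to Cioranescu and Murat \cite{CM}, and they were used for error estimates in perforated domains in \cite{KM,KP}. The closest earlier work is that of Bellieud \cite{Be}, who obtained memory terms for parabolic and hyperbolic equations with very small and heavy periodic inclusions. Parabolic analogues are treated in \cite{BGP,DGR}. What we add is a short quantitative version of this method for \eqref{micro}. No result of these papers is used. The proof has two steps.
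\begin{enumerate}
\item \textit{The effective equation is of Volterra type in every $L^p$.} The exponent $p=2$ gives well-posedness, $p=\infty$ gives regularity, and $p=1$ gives stability with respect to the density $n$. The last property disposes of $\partial\Omega$ and of the jumps of $[K]$.
\item \textit{Each bubble leaves a small residual.} We modify the effective pressure so that it is constant in space on each bubble. The contrast in $a$ then drops out. By \eqref{coef}, the leading terms of the residual cancel bubble by bubble, and the stability of \eqref{micro} concludes the proof.
\end{enumerate}

We close with two observations on the statement in \cite{MS}; all references are to its arXiv version.
\begin{enumerate}
\item Theorem \ref{main} needs neither the diagonal dominance condition of \cite[Theorem 1.1]{MS} nor the conditions of \cite[Proposition 1.1]{MS}. It asks for $\lambda\in C^6$ instead of $C^9$, and (b) loses no time derivative instead of three.

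We have made explicit what the proof in \cite{MS} uses: the cell volume is identified with $\delta$, the shapes are uniformly regular, $x_0$ and $x$ stay away from $\overline\Omega$, and (b) concerns the scattered part. The conditions on the boundary cubes and on $K$ are those of Remark 1.2 and Section 4.2 there. We have also corrected misprints: the distance between bubbles is of order $\delta^{1/3}$ rather than $\delta^3$, the wave operator contains $c_0^{-2}$, the memory term carries the factor $b$, and the source appears on the right-hand side.

\item One correction is more than a misprint. In \cite{MS}, $\hbar$ is expressed by a double surface integral. For a spherical bubble, that expression is $4\pi$ times Minnaert's value. With it, (c) is false: we show in Section \ref{complements} that no value of $\hbar$ other than \eqref{coef} is possible. Formula \eqref{coef} says that $\hbar^{-1/2}$ is the Minnaert frequency, as given for general shapes in \cite{AFGLZ}.
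\end{enumerate}

Section \ref{wp} proves (a) and (b), and Section \ref{proof} proves (c). Section \ref{complements} is not needed for the proof.

\section{The Well-Posedness of the Integro-Differential Equation (\ref{ide})}\label{wp}

Define
\[
SP(t):=\hbar^{-1/2}\int_0^t\sin\big(\hbar^{-1/2}(t-\tau)\big)P(\tau)\,d\tau,\qquad N:=\frac b\hbar(I-S).
\]
The only causal solution of $\hbar Y_{tt}+Y=P$ is $Y=SP$, and then $bY_{tt}=NP$. So $P=\hbar\chi_\Omega\W_{tt}+\W$ means that $\W=SP$ in $\Omega$ and $\W=P$ elsewhere. Both \eqref{pde} and \eqref{ide} therefore read
\begin{equation}\label{eq}
\Box P^s+qN(\Pin+P^s)=0
\end{equation}
with $q=n$. The initial conditions in \eqref{pde} follow from causality and from the regularity (ii) below. This proves (a).

We need \eqref{eq} for more than one $q$. Fix $q_0>0$ and a bounded open set $\Omega'\supset\Omega$ with $x_0\notin\overline{\Omega'}$. A \emph{density} is a measurable function $q$ with $0\le q\le q_0\chi_{\Omega'}$.

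\begin{proposition}\label{volterra}
The following hold uniformly over all densities.
\begin{enumerate}
\item[(i)] If $\Pin\in H^r_{0,\sigma}(0,T;L^2(\R^3))$, then \eqref{eq} has a unique solution $P^s_q\in H^r_{0,\sigma}(0,T;H^1(\R^3))$.
\item[(ii)] If $\Pin=\uin$, then $P^s_q$ has bounded support and $\|P^s_q\|_{C^5(W^{1,\infty}(\R^3))}\le C$.
\item[(iii)] If $\Pin=\uin$, $x\notin\overline{\Omega'}$ and $t\le T$, then $|P^s_{\widetilde q}(x,t)-P^s_q(x,t)|\le C\|\widetilde q-q\|_{L^1}/\dist(x,\Omega')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The only causal solution of $\Box v=f$ is the retarded potential
\[
Gf(x,t)=\int_{\R^3}\frac{f(y,t-c_0^{-1}|x-y|)}{4\pi|x-y|}\,dy
=\frac{c_0^2}{4\pi}\int_0^t s\int_{\mathbb S^2}f(x+c_0s\omega,t-s)\,d\omega\,ds .
\]
So \eqref{eq} is equivalent to
\[
P^s=-GJ,\qquad (I+qNG)J=qN\Pin .
\]
By the second formula for $G$ and Minkowski's inequality,
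\[
\|qNGf(t)\|_{L^p}\le C\int_0^t\|f(\tau)\|_{L^p}\,d\tau,\qquad 1\le p\le\infty .
\]
Moreover, $qNG$ commutes with $\partial_t$. Its $l$-th power thus has norm $\mathcal O((CT)^l/l!)$ on $H^r_{0,\sigma}(0,T;L^2)$ and on each $C^j(L^p)$. The Neumann series inverts $I+qNG$ on all these spaces, with uniform bounds.

(i) We obtain a unique $J\in H^r_{0,\sigma}(0,T;L^2)$. The operator $G$ is the time convolution with the Fourier multiplier $c_0|\xi|^{-1}\sin(c_0t|\xi|)$, which is bounded from $L^2$ to $H^1$ uniformly for $t\le T$.

(ii) Since $\uin\in C^6(L^\infty(\Omega'))$, the function $J$ is bounded in $C^6(L^\infty)$. It vanishes outside $\Omega'$, so $GJ$ has bounded support. Differentiating the first formula for $G$ gives, for $j\le5$,
\[
|\partial_t^jGJ|+|\nabla\partial_t^jGJ|\le C\|J\|_{C^6(L^\infty)}\int_{\Omega'}\big(|x-y|^{-1}+|x-y|^{-2}\big)\,dy\le C .
\]

(iii) Subtracting the equations for $q$ and $\widetilde q$ gives
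\[
(I+\widetilde qNG)(\widetilde J-J)=(\widetilde q-q)N(\uin+P^s_q).
\]
By (ii), the right-hand side has norm at most $C\|\widetilde q-q\|_{L^1}$ in $C^1(L^1)$. Hence so does $f:=\widetilde J-J$. Finally, $f$ is causal and vanishes outside $\Omega'$, so
\[
4\pi\dist(x,\Omega')\,|Gf(x,t)|\le\int_{\Omega'}\int_0^T|f_t(y,\tau)|\,d\tau\,dy.\qedhere
\]
\end{proof}

Part (b) of the theorem is (i) with $q=n$.

\section{Proof of Theorem \ref{main}: The Error Estimate}\label{proof}

\subsection{Stability of the Transmission Problem}

For an open set $O$, put $\|v\|_{V(O)}^2:=\int_O(a|\nabla v|^2+mv^2)$. Let $V$ be $H^1(\R^3)$ with the norm $\|\cdot\|_{V(\R^3)}$, and let $V^*$ be its dual. Since $a$ and $m$ are bounded below, and $a\ge C^{-1}\delta^{-2}$ in $D$, we have
\begin{equation}\label{norms}
\|v\|_{H^1(O)}\le C\|v\|_{V(O)},\qquad \|\nabla v\|_{L^2(D_i)}\le C\delta\|v\|_{V(D_i)} .
\end{equation}

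\begin{lemma}\label{stab}
For $F\in C^3(V^*)$, the equation $\cL e=F$ has a unique solution $e\in C^2(V)$. It satisfies $\|e\|_{C^2(V)}\le C\|F\|_{C^3(V^*)}$, where $C$ depends only on $T$.
\end{lemma}

\begin{proof}
Let $A\ge0$ be the self-adjoint operator in $H:=L^2(m\,dx)$ associated with the form $\int a|\nabla v|^2$. In the triple $V\subset H\subset V^*$, the equation reads $e_{tt}+Ae=F$, and $I+A:V\to V^*$ is an isometric isomorphism. A solution is
\[
e(t)=\int_0^t\Phi(t-\tau,A)F_t(\tau)\,d\tau,\qquad \Phi(t,\mu):=\frac{1-\cos(t\sqrt\mu)}{\mu}.
\]
We have $0\le(1+\mu)\Phi(t,\mu)\le2+T^2/2$. By the spectral theorem, $\Phi(t,A):V^*\to V$ has norm at most $2+T^2/2$. Time derivatives of $e$ fall on $F_t$ by causality, which gives the estimate. Uniqueness holds because $\int(me_t^2+a|\nabla e|^2)$ is constant when $F=0$.
\end{proof}

In particular, \eqref{micro} has a unique solution with $u^s\in C^2(V)$. Indeed, it reads $\cL u^s=(\Box-\cL)\uin$, and the right-hand side, which is supported in $\overline D$, belongs to $C^3(V^*)$.

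\subsection{The Corrector for One Bubble}

Let $Q_i$ be the cube containing $z_i$; several bubbles may share a cube. Put $O_i:=B(z_i,2h)\supset Q_i$. By \eqref{sep}, the balls $O_i$ have bounded overlap and $M\le C/\delta$.

\begin{lemma}\label{one}
For small $\delta$, there are functions $w_i\in H^1(\R^3)$ with pairwise disjoint supports contained in $O_i$, such that $w_i=1$ on $D_i$ and
\begin{equation}\label{w}
\|w_i\|_{L^2}+h\|\nabla w_i\|_{L^2}\le Ch\delta^{1/2}.
\end{equation}
Moreover, for all $v\in V$,
\begin{equation}\label{key}
\ell_i(v):=\int_{D_i}mv-\hbar\int_{\R^3}\nabla w_i\cdot\nabla v-b\int_{Q_i}v
\qquad\text{satisfies}\qquad |\ell_i(v)|\le Ch\delta^{1/2}\|v\|_{V(O_i)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_i$ be the capacitary potential of $D_i$. It equals $1$ on $D_i$, is harmonic outside $\overline{D_i}$, and tends to $0$ at infinity. Its flux $g_i:=-\partial_\nu\phi_i|_+$ satisfies
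\[
\int_{\partial D_i}g_i=\Capa(D_i)=\delta b/\hbar .
\]
Choose $\theta_i\in C_c^\infty(B(z_i,\gamma h/2))$ equal to $1$ on $B(z_i,\gamma h/4)$, with $|\nabla^j\theta_i|\le Ch^{-j}$ for $j\le2$. Set $w_i:=\theta_i\phi_i$.

Outside $\overline{D_i}$, we have $\Delta w_i=f_i:=2\nabla\theta_i\cdot\nabla\phi_i+\phi_i\Delta\theta_i$. This function is supported in the shell $\gamma h/4\le|x-z_i|\le\gamma h/2$. The maximum principle gives $0\le\phi_i\le R\delta/|x-z_i|$. By the gradient estimate for harmonic functions, $|\nabla\phi_i|\le C\delta/h^2$ on the shell. Hence $|f_i|\le C\delta/h^3=C$. Green's formula reads
\begin{equation}\label{green}
\int_{\R^3}\nabla w_i\cdot\nabla v=\int_{\partial D_i}g_iv-\int_{O_i}f_iv .
\end{equation}
The choice $v=w_i$ gives $\|\nabla w_i\|_{L^2}^2\le C\delta$, and \eqref{w} follows from Poincar\'e's inequality in $H^1_0(O_i)$. The choice $v=1$ on $O_i$ gives $\hbar\int f_i=b\delta=b|Q_i|$.

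Let $\overline v$ be the mean of $v$ on $D_i$. By \eqref{coef}, $\int_{D_i}mv=b\delta\,\overline v=\hbar\int_{\partial D_i}g_i\overline v$. So \eqref{green} yields
\[
\ell_i(v)=-\hbar\int_{\partial D_i}g_i(v-\overline v)+\int_{O_i}(\hbar f_i-b\chi_{Q_i})\,v .
\]
For the first term, apply \eqref{green} to the extension $\widetilde v$ from \eqref{ext}, which vanishes on the shell. With \eqref{w} and \eqref{norms}, we get
\[
\Big|\int_{\partial D_i}g_i(v-\overline v)\Big|=\Big|\int_{\R^3}\nabla w_i\cdot\nabla\widetilde v\Big|\le C\delta^{1/2}\|\nabla v\|_{L^2(D_i)}\le C\delta^{3/2}\|v\|_{V(O_i)} .
\]
In the second term, $\hbar f_i-b\chi_{Q_i}$ has integral zero and $L^2$ norm at most $C\delta^{1/2}$. By the Poincar\'e--Wirtinger inequality on the ball $O_i$, this term is at most $C\delta^{1/2}h\|\nabla v\|_{L^2(O_i)}$ in absolute value.
\end{proof}

\subsection{End of the Proof of Theorem \ref{main}}

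We may assume $\eta\le\dist(x_0,\Omega)$. Take $\Omega':=\{x:\dist(x,\Omega)<\eta/2\}$, which contains every $O_i$ when $\delta$ is small.

\medskip\noindent
\textit{The counting density.} The function $\widetilde n:=\sum_i\chi_{Q_i}$ counts the centres in each cube. It is uniformly bounded, so $n$ and $\widetilde n$ are densities for a fixed $q_0$. Let $\Sigma$ be the compact set of points of $\overline\Omega$ where $[K]$ is discontinuous. By the implicit function theorem, $\Sigma$ is covered by finitely many compact pieces of $C^1$ surfaces. The cubes meeting $\Sigma\cup\partial\Omega$ therefore have total volume $\mathcal O(h)$. On every other cube, $n$ is constant and equal to $\widetilde n$. Hence $\|\widetilde n-n\|_{L^1}\le Ch$. Since $\W^s=P^s_n$ outside $\Omega$, Proposition \ref{volterra}(iii) gives
\begin{equation}\label{dens}
|\W^s-P^s_{\widetilde n}|(x,t)\le C_\eta h\qquad\text{if }\dist(x,\Omega)\ge\eta .
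\end{equation}

\medskip\noindent
\textit{The approximate solution.} From now on, $P:=\uin+P^s_{\widetilde n}$ and $Y:=SP$. Thus
\begin{equation}\label{sys}
\Box P+b\,\widetilde n\,Y_{tt}=\Box\uin,\qquad \hbar Y_{tt}+Y=P .
\end{equation}
By Proposition \ref{volterra}(ii), $P$ and $Y$ are bounded in $C^5(W^{1,\infty}(\Omega'))$. Define
\[
U:=P+\sum_iZ_i,\qquad Z_i(x,t):=w_i(x)\big(Y(z_i,t)-P(x,t)\big),\qquad y_i(t):=Y_{tt}(z_i,t).
\]
The error $e:=U-u=P^s_{\widetilde n}-u^s+\sum_iZ_i$ belongs to $C^2(V)$.

\medskip\noindent
\textit{The residual.} In $D_i$ we have $U=Y(z_i,t)$, so $\nabla U=0$ and $U_{tt}=y_i$ there. By \eqref{micro} and \eqref{sys},
\[
\cL e=(\cL-\Box)U+\Box(U-P)-b\,\widetilde n\,Y_{tt}=\sum_iF_i,\qquad
F_i:=(m-c_0^{-2})\,y_i\chi_{D_i}+\Box Z_i-b\chi_{Q_i}Y_{tt}.
\]
The second equation of \eqref{sys} gives $Z_i=-\hbar y_iw_i+\zeta_i$, where $\zeta_i:=w_i\,(P(z_i,t)-P)$. Consequently, for $v\in V$,
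\begin{equation}\label{res}
\langle F_i,v\rangle=y_i\,\ell_i(v)+\int_{O_i}\nabla\zeta_i\cdot\nabla v+\int_{O_i}\psi_i\,v,\qquad
\psi_i:=c_0^{-2}\big(\partial_t^2Z_i-y_i\chi_{D_i}\big)+b\,(y_i-Y_{tt})\chi_{Q_i}.
\end{equation}
On $O_i$, the functions $P$ and $Y_{tt}$ differ from their values at $z_i$ by at most $Ch$. Also $\chi_{D_i}\le|w_i|$. Hence
\[
|y_i|\le C,\qquad |\nabla\zeta_i|+|\psi_i|\le C\big(|w_i|+h|\nabla w_i|+h\chi_{Q_i}\big).
\]
By \eqref{w}, the last expression has $L^2$ norm at most $Ch\delta^{1/2}$. Together with \eqref{key} and \eqref{norms}, this gives $|\langle F_i,v\rangle|\le Ch\delta^{1/2}\|v\|_{V(O_i)}$. The Cauchy--Schwarz inequality and the bounded overlap of the $O_i$ then yield
\[
|\langle\cL e,v\rangle|\le Ch\,(\delta M)^{1/2}\|v\|_V\le Ch\|v\|_V .
\]
The first three time derivatives of \eqref{res} have the same form, and involve at most five time derivatives of $P$ and $Y$. So $\|\cL e\|_{C^3(V^*)}\le Ch$, and Lemma \ref{stab} gives
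\begin{equation}\label{energy}
\|e\|_{C^2(V)}\le Ch .
\end{equation}

\medskip\noindent
\textit{The pointwise bound.} Let $\dist(x,\Omega)\ge\eta$. The ball $\mathcal B:=B(x,\eta/2)$ does not meet $\Omega'$. In it, $e=P^s_{\widetilde n}-u^s$ and $\Delta e=c_0^{-2}e_{tt}$. The interior $H^2$ estimate for the Laplacian, the embedding $H^2\subset C^0$ and \eqref{energy} give
\[
|P^s_{\widetilde n}-u^s|(x,t)\le C_\eta\big(\|e(t)\|_{L^2(\mathcal B)}+\|e_{tt}(t)\|_{L^2(\mathcal B)}\big)\le C_\eta h .
\]
With \eqref{dens} and $h=\delta^{1/3}$, this proves (c). \qed

\section{Two Complements}\label{complements}

\subsection{The Case $T=\infty$ in Part (b)}

Put $Y^s:=SP^s$ and $f:=-nN\Pin$, and consider the energy (compare \cite[Section 2.1]{AS})
\[
E:=\int_{\R^3}\Big(c_0^{-2}|P^s_t|^2+|\nabla P^s|^2+\frac b\hbar\,n\,|P^s-Y^s|^2+b\,n\,|Y^s_t|^2\Big).
\]
Testing \eqref{eq} with $P^s_t$, after mollification in time, gives $E'=2\int fP^s_t$. Hence $E(t)^{1/2}\le c_0\int_0^t\|f\|_{L^2}$. The same holds for the time derivatives. Both $N$ and integration in time are bounded on $H^r_{0,\sigma}(0,\infty;L^2)$, so (b) also holds for $T=\infty$ and every $\sigma>0$.

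\subsection{The Value of the Minnaert Coefficient}

Let $\lambda\not\equiv0$ have compact support, and choose $s>0$ at which its Laplace transform $\widehat\lambda$ is not zero. Let $P_1,P_2$ solve \eqref{ide} with $\Pin=\uin$, the same $b$, and coefficients $\hbar_1<\hbar_2$. By the energy bound, they have Laplace transforms in time, namely $4\pi\widehat\lambda(s)\Gamma_j(\cdot,x_0)$. Here $\Gamma_j>0$ is the Green function of
\[
-\Delta+c_0^{-2}s^2+\beta_jn,\qquad \beta_j:=\frac{bs^2}{1+\hbar_js^2}.
\]
For $x\notin\overline\Omega\cup\{x_0\}$, the resolvent identity gives
\[
\Gamma_2(x,x_0)-\Gamma_1(x,x_0)=(\beta_1-\beta_2)\int_\Omega\Gamma_1(x,y)\,n(y)\,\Gamma_2(y,x_0)\,dy>0 .
\]
So $P_1$ and $P_2$ differ outside $\overline\Omega$ at some time. Since (c) holds with the value \eqref{coef}, it fails for large $T$ with any other value of $\hbar$.

The value printed in \cite{MS} is
\[
\frac{\rho_c}{2\overline k_i|\partial B_i|}\int_{\partial B_i}\int_{\partial B_i}\frac{(x-y)\cdot\nu_x}{|x-y|}\,d\sigma_x\,d\sigma_y
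=\frac{4\pi\rho_c}{\overline k_i|\partial B_i|}\int_{\partial B_i}\Psi\,d\sigma,\qquad \Psi(y):=\int_{B_i}\frac{dx}{4\pi|x-y|},
\]
where the equality follows from the divergence theorem. By contrast, \eqref{coef} is $\rho_c/\overline k_i$ times the mean of $\Psi$ against the equilibrium measure of $B_i$. For the unit ball, the two values are $4\pi\rho_c/(3\overline k_i)$ and $\rho_c/(3\overline k_i)$, respectively. The correction thus consists in removing the factor $4\pi$ and replacing the surface mean by the equilibrium mean.

\end{document}
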